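\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Counting Solutions Over Prime Power Rings]
{Counting Solutions of Polynomial Systems Over Prime Power Rings
in Singly Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a system of polynomials in $n$ variables, of any degree and with
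any singularities. We show that its solutions over $\Z/(p^k)$ can be counted
in deterministic time $(pk)^{n^{O(1)}}$, times a polynomial in the input
length. In any fixed characteristic, we prove the corresponding bound
$(qk)^{n^{O(1)}}$ over $\F_q[t]/(t^k)$. Both algorithms thus take polynomial
time for fixed $n$ and a fixed residue field. Neither uses resolution of
singularities. The second rests on a geometric result: Nash blowups, combined
with blowups built from the Cartier operator, remove all but a bounded amount
of singularity along every solution in $O(\log k)$ rounds.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cO$ be either $\Z_p$, with $\pi=q=p$, or $\F_q[[t]]$, with $\pi=t$ and
$q$ a power of the prime $p$. For a finite system $F$ of polynomials in $n$
variables over $\cO$, let $N_k(F)$ be the number of its solutions in
$(\cO/(\pi^k))^n$. These numbers are the coefficients of Igusa's Poincar\'e
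series \cite{igusa}, they give the local densities of the circle method, and
over $\F_q[[t]]$ they count the points of jet schemes. Exhaustive search
computes $N_k(F)$ with $q^{nk}$ evaluations. We want a method that is
polynomial in $k$, with an exponent that grows slowly with $n$.

The case $n=1$ is now well understood. Cheng, Gao, Rojas and Wan \cite{cgrw}
counted the roots in $\Z/(p^k)$ of a polynomial of degree $d$ in deterministic
time $(d+\log p+2^k)^{O(1)}$. The dependence on $k$ can be made polynomial,
with randomness \cite{blq,krrz} or without it \cite{dmr}, and the whole
Poincar\'e series can be computed in polynomial time \cite{ds}. In several
variables, Robelle, Rojas and Zhu \cite{rrz} treat curves with separated
variables. Chakrabarti and Saxena \cite{cs} obtain time polynomial in $p+k$
when both $n$ and the degree are constant. Chakrabarti, Dwivedi and Saxena
\cite{cds} find a solution in randomized polynomial time when $n+k$ is
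constant.

There are two obstacles to a general result. First, the standard tools over
$\Z_p$, namely resolution of singularities and cell decomposition
\cite{cohen,denef}, differentiate polynomials up to an order comparable to
their degree, and then repeat this on the results. Degrees can then square
with each variable. A doubly exponential bound of this kind appears in
\cite{ck}. Second, in characteristic $p$ the reduction to fewer variables
breaks down, since no derivative of $x^p-c$ helps to locate its root.

We overcome both obstacles. The system $F$ may be given by a division-free
straight-line program over $\cO/(\pi^k)$, and $|F|$ denotes the length of that
program. This includes the dense and sparse encodings. We assume $k\geq2$.

\begin{thm}\label{main0}
For $\cO=\Z_p$, there is a deterministic algorithm that computes $N_k(F)$ in
time
\[ |F|^{O(1)}\,p^{O(n^2)}\,(n^nk)^{O(n^3)}. \]
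\end{thm}

\begin{thm}\label{mainp}
For $\cO=\F_q[[t]]$, there is a deterministic algorithm that computes $N_k(F)$
in time
\[ |F|^{O(1)}\,q^{O(n^2p)}\,k^{O(n^6p^4\log(np))}. \]
\end{thm}

\noindent
The implied constants are absolute. The proofs are completed in Sections
\ref{sec:zp} and \ref{sec:lat}. We know of no earlier singly exponential bound
for counting over either ring. Over $\F_q[t]/(t^k)$ we know of no earlier
polynomial bound in arbitrary fixed dimension. Resolution of singularities in
positive characteristic has recently been announced (see the account in
\cite{ps}). We do not use it, and the existence of resolutions would not by
itself bound their degrees.

Some exponential dependence on $n$ is to be expected, since the problem
contains \#SAT. Adding equations $\pi^{k-j}(x_i-b_i)=0$ prescribes digits of
the solution, so the same bounds hold for finding a solution and for sampling
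one uniformly. As in point counting over fields of small characteristic
\cite{lw}, our running times are not polynomial in $\log p$.

The proofs rest on the following two ideas.
\begin{itemize}
\item Over $\Z_p$ we remove one variable at a time, using level sets of
derivatives as centers, as Cohen and Denef do. The new point is that all the
radii of convergence that occur are determined, up to $O(n)$ digits, by Taylor
coefficients of order $(2n)^{O(n)}k$. This order does not depend on the degrees
of the functions involved, so degrees are never squared.
\item Over $\F_q[[t]]$ we keep all the variables and repeat a single birational
transformation. N\'eron's smoothening process \cite[Ch.~3]{blr} lowers a
measure of singularity by at least $1$ at each step. Our process halves such a
measure in a bounded number of steps, each of which multiplies degrees by a
bounded factor. It combines the Nash blowup, which alone does not resolve
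singularities \cite{cdll}, with the closure under the Cartier operator familiar
from test ideals \cite{bms}. A different blowup built from Frobenius appears in
\cite{yasuda}.
\end{itemize}

\section{Overview of Our Approach}\label{sec:over}
Let $K$ be the fraction field of $\cO$ and $v$ its valuation, with $v(\pi)=1$.
Write $x=(x_1,\ldots,x_n)$, and $J(u)=\det(\partial u_i/\partial x_j)$ for an
$n$-tuple $u$ of functions. Put
\[ S=\{a\in\cO^n : v(f(a))\geq k \text{ for all } f\in F\}. \]
Then $N_k(F)=q^{nk}\vol(S)$, where $\cO^n$ has Haar measure $1$.

We first remove the degree from the problem. For each of the $q^n$ residue
classes $b$ mod $\pi$, substitute $b+\pi x$ for $x$. The volume of $S$ is the
average of the $q^n$ new volumes. Every intermediate result of the program now
has degree $<k$ modulo $\pi^k$, so we can expand the outputs. At most $k^n$ of
them generate the same $\cO/(\pi^k)$-module as all of them. \emph{From now on,
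$F$ consists of at most $k^n$ polynomials of degree $<k$, with coefficients in
$\Z$ or $\F_q[t]$ reduced modulo $\pi^k$.}

Both algorithms express $\vol(S)$ as a weighted count of nondegenerate roots of
$n\times n$ systems. Each root stands for a whole polydisc inside $S$. The
polydiscs come from the following form of Hensel's lemma.

\begin{lemma}\label{hensel}
Let $A=\cO[[s]]$ for a finite, possibly empty, tuple of variables $s$. Let
$G\in A[[w_1,\ldots,w_n]]^n$, and suppose that $\det G'(0)$ is $\pi^\delta$
times a unit of $A$. For every $b\in\pi^{2\delta+1}A^n$ there is a unique
$w\in\pi^{\delta+1}A^n$ with $G(w)=G(0)+b$. If $b$ vanishes at $s=0$, so does
$w$.
\end{lemma}

\begin{proof}
Put $w=\pi^\delta y$ and multiply by $\pi^{-\delta}G'(0)^{-1}$. The equation
becomes $y=b'+Q(y)$, where $b'\in\pi A^n$ and $Q\in A[[y]]^n$ has order at
least $2$. The right side is a contraction of $\pi A^n$. The last claim follows
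from uniqueness over $\cO$.
\end{proof}

The roots are found by the next lemma, which is proved in Section \ref{sec:ca}.

\begin{lemma}\label{solve}
Let $P=(P_1,\ldots,P_n)$ be polynomials in $x$ of degree at most $d$, where
$d\geq1$, with coefficients in $\Z$ or $\F_q[t]$ of bit length at most $\beta$.
Let $0\leq\delta<H$. The roots $a\in\cO^n$ of $P$ with $v(J(P)(a))\leq\delta$
are distinct modulo $\pi^H$, and they can be listed modulo $\pi^H$ in
deterministic time $((d+1)^{n^2}q\beta H)^{O(1)}$.
\end{lemma}

Sections \ref{sec:tay} and \ref{sec:zp} treat $\Z_p$. Sections \ref{sec:car}
and \ref{sec:lat} treat $\F_q[[t]]$ and can be read independently.

\section{From Taylor Series to Charts}\label{sec:tay}
Let $\cO=\Z_p$. Below, $s$ is any finite tuple of variables, $w$ is an
$n$-tuple of variables, and $\sigma$ is a single variable. A power series over
$K$ is \emph{integral} if its coefficients lie in $\cO$. It is \emph{integral
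to order $N$} if this holds in total degrees $<N$.

\begin{dfn}
A \emph{chart} $\mathfrak c$ \emph{of level $i$}, where $0\leq i\leq n$, is a
finite list $L\subset\Q(x)$ containing $x_1,\ldots,x_n$, with marked members
$h_1,\ldots,h_i,u_1,\ldots,u_i$, subject to two conditions.
\begin{enumerate}
\item With $B_0=\Q[x]$ and $B_j=B_{j-1}[1/h_j]$, we have
$0\neq h_j\in B_{j-1}$ and $L\subset B_i$.
\item The tuple $U=(u_1,\ldots,u_i,x_{i+1},\ldots,x_n)$ has
$J(U)=c\,h_1\cdots h_i$ for some $c\in\Q^\times$.
\end{enumerate}
Its \emph{domain} $\Omega$ is the set of $a\in\cO^n$ at which
$h_1,\ldots,h_i$ take unit values and all $g\in L$ take values in $\cO$. Put
$Z=\{a\in\Omega: u_1(a)=\cdots=u_i(a)=0\}$ and
\[ \mass(\mathfrak c)=\int_{\cO^{n-i}}
   \#\{a\in Z:(a_{i+1},\ldots,a_n)=y\}\,dy . \]
\end{dfn}

At level $n$ the mass is simply $\#Z$. We will use the following observation to
pass from series to points. Suppose $X\in K[[s]]^n$ has $X(0)\in\Omega$, and
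$g(X)$ is integral for all $g\in L$. Then the $h_j(X)$ are units of $\cO[[s]]$,
so substitution maps $B_i$ into $\cO[[s]][1/p]$. Hence for values of $s$ in
$p\cO$ the point $X(s)$ lies in $\Omega$, and the values there of functions in
$B_i$ are given by their series.

Our induction maintains the following property.

\begin{dfn}
Let $\kappa,N$ be positive integers. A chart is
\emph{$(\kappa,N)$-determined} if $v(c)\leq N$ and the following holds.
Whenever $X\in\cO[[s]]^n$ has $X(0)\in\Omega$ and all $g(X)$, $g\in L$, are
integral to order $N$, all the series $g(X(p^\kappa s)+p^Nw)$, $g\in L$, are
integral.
\end{dfn}

\begin{ex}\label{root}
The list of the $x_j$ and the $f/p^k$, $f\in F$, is a chart of level $0$ with
mass $\vol(S)$. It is $(1,k)$-determined. Indeed, the coefficients of $f(X)$ in
degrees $<k$ are divisible by $p^k$ by hypothesis, and the others become so
when $s$ is replaced by $ps$.
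\end{ex}

Fix a $(\kappa,N)$-determined chart of level $i<n$. Let $\xi$ be the partial
derivative with respect to $x_{i+1}$ in the coordinates $U$, and put
$D^l=\xi^l/l!$. These operators preserve $B_i$, in which $J(U)$ is a unit. Let
$\be$ be the $(i+1)$st unit vector. For $X\in K[[s]]^n$ with $X(0)\in\Omega$,
the formal inverse function theorem gives a unique $Y\in K[[s,\sigma]]^n$ with
\[ Y(0,0)=X(0),\qquad U(Y)=U(X)+p^r\sigma\be . \]
We call $Y$ the \emph{flow of $X$ at speed $p^r$}. By Taylor's formula,
\begin{equation}\label{taylor}
 g(Y)=\sum_{l\geq0}p^{rl}(D^lg)(X)\,\sigma^l \qquad (g\in B_i).
\end{equation}
Part (b) of the next lemma shows that a bounded number of derivatives controls
all the others.

\begin{lemma}\label{ext}
Put $M=2(n+1)N+1$.
\begin{enumerate}
\item[(a)] For $a\in\Omega$, $g\in L$ and $l\geq0$, we have
$v(D^lg(a))\geq-Ml$.
\item[(b)] Let $r\geq0$, and let $X\in\cO[[s]]^n$ have $X(0)\in\Omega$. Suppose
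that $p^{rl}(D^lg)(X)$ is integral to order $M$ for all $g\in L$ and
$0\leq l<M$. Put $X^\sharp=X(p^{\kappa+1}s)+p^{N+M}w$. Then
$p^{(r+\kappa+1)l}(D^lg)(X^\sharp)$ is integral for all $g\in L$ and all
$l\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=nN+v(c)$, so that $2\delta+1\leq M$.

(a) Taking $X=a$ in the definition shows that all $g(a+p^Nw)$ are integral. The
Jacobian of $U(a+p^Nw)$ at $w=0$ has valuation $\delta$. Lemma \ref{hensel},
with $b=p^M\sigma\be$, shows that the flow of $a$ at speed $p^M$ has the form
$a+p^Nw(\sigma)$ with $w(\sigma)$ integral. Now use \eqref{taylor}.

(b) Let $Y$ be the flow of $X$ at speed $p^r$, and let $Y^*$ consist of its
terms of total degree $<M$. By \eqref{taylor}, all $g(Y)$ with $g\in L$ are
integral to order $M$. The same then holds for the $g(Y^*)$, and $Y^*$ is
integral because $L$ contains the $x_j$. Since the chart is
$(\kappa,N)$-determined, the series
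\begin{equation}\label{two}
 g\bigl(Y^*(p^\kappa s,p^\kappa\sigma)+p^Nw'\bigr)
 \quad\text{and}\quad g\bigl(X(p^\kappa s)+p^Nw'\bigr)
\end{equation}
are integral for all $g\in L$, where $w'$ is a new tuple of variables. In
particular
\[ U(X(p^\kappa s))+p^{r+\kappa}\sigma\be-U(Y^*(p^\kappa s,p^\kappa\sigma)) \]
is integral. It has no terms of degree $<M$, so it becomes divisible by $p^M$
when $(s,\sigma)$ is replaced by $(ps,p\sigma)$. The second series in
\eqref{two} also gives $U(X^\sharp)\equiv U(X(p^{\kappa+1}s))\pmod{p^M}$.
Writing $Y^{**}=Y^*(p^{\kappa+1}s,p^{\kappa+1}\sigma)$, we get
\[ U(X^\sharp)+p^{r+\kappa+1}\sigma\be\equiv U(Y^{**})\pmod{p^M}. \]
Apply Lemma \ref{hensel} over $A=\cO[[s,w,\sigma]]$ to
$G(w')=U(Y^{**}+p^Nw')$. Its Jacobian at $w'=0$ is
$p^{nN}c\prod_jh_j(Y^{**})$, which is $p^\delta$ times a unit. We find that the
flow of $X^\sharp$ at speed $p^{r+\kappa+1}$ equals $Y^{**}+p^Nw'$ for some
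$w'\in A^n$ without constant term. By \eqref{two}, every $g\in L$ is integral
on this flow. The claim follows from \eqref{taylor}.
\end{proof}

\section{The Case of $\Z/(p^k)$}\label{sec:zp}
We keep the notation of Section \ref{sec:tay}, and express the mass of our
chart through charts of level $i+1$.

\subsection{The type of a point}
Put
\[ \lambda=\kappa+3,\qquad H=\lambda M,\qquad e(l)=\min(\lambda l,H). \]
Fix an order on the pairs $(g,l)$ with $g\in L$ and $1\leq l<H$. For
$a\in\Omega$ and $r\in\Z$, consider
\[ \min_{g\in L,\ 1\leq l<H}\bigl(v(D^lg(a))+rl-e(l)\bigr). \]
This is an increasing function of $r$. It is negative at $r=\lambda-1$, because
of the pair $(x_{i+1},1)$. It is nonnegative at $r=M+\lambda$, by Lemma
\ref{ext}(a). Let $r$ be the largest integer at which it is negative, let $\nu$
be its value there, and let $(g_0,m)$ be the first pair attaining that value.
The \emph{type} of $a$ is $\tau=(r,\nu,g_0,m)$. We have
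$\lambda-1\leq r<M+\lambda$ and $-H<\nu<0$.

Let $\epsilon_{g,l}$ be $1$ for the pairs before $(g_0,m)$ and $0$ for the
others. Put $E_{g,l}=e(l)+\max(\nu+\epsilon_{g,l},-l)$, and define
\[ t_{g,l}=p^{rl-E_{g,l}}D^lg,\qquad
   h=p^{rm-e(m)-\nu}D^mg_0,\qquad
   \eta=p^{r(m-1)-e(m)-\nu}D^{m-1}g_0 . \]
By definition, a point of $\Omega$ has type $\tau$ exactly when all $t_{g,l}$
take values in $\cO$ there and $h$ takes a unit value. For $1\leq l<M$ we have
$E_{g,l}\geq(\lambda-1)l$, so
\begin{equation}\label{low}
 p^{(r+1-\lambda)l}D^lg\in\Z\cdot t_{g,l}\qquad(1\leq l<M).
\end{equation}
Let $a$ have type $\tau$. Lemma \ref{ext}(b), applied to $X=a$ and
$r+1-\lambda$, gives $v(D^lg(a))+rl\geq l$ for all $l$. Using this for $l=0$
and $l\geq H$, and the type conditions for the other $l$, we get
\begin{equation}\label{all}
 v(D^lg(a))+rl\geq e(l)+\max(\nu,-l)\qquad(g\in L,\ l\geq0).
\end{equation}

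\subsection{The children of a chart}
Let $\mu=v(m)$, and let $\Gamma_\tau$ be the set of numbers $j/p^\lambda$ with
$0\leq j<p^{\lambda+2\mu+1}$. For every $\tau$ in the above ranges with
$h\neq0$, and every $\gamma\in\Gamma_\tau$, define a chart
$\mathfrak c_{\tau,\gamma}$ of level $i+1$. Its list $L'$ consists of $L$, all
the $t_{g,l}$, and the two marked functions $h_{i+1}=h$ and
$u_{i+1}=\eta-\gamma$. This is a chart because $L'\subset B_i$ and the new
Jacobian is $J(U)\,\xi\eta=mp^{-r}J(U)\,h$.

\begin{prop}\label{mass}
We have
$\mass(\mathfrak c)=\sum_{\tau}\sum_{\gamma\in\Gamma_\tau}
p^{-(r+\mu+1)}\mass(\mathfrak c_{\tau,\gamma})$.
\end{prop}

\begin{proof}
Let $a\in Z$ have type $\tau$, and let $Y_a(\sigma)$ be its flow at speed
$p^r$. By \eqref{taylor} and \eqref{all}, all $g(Y_a)$ with $g\in L$ are
integral. So $Y_a(\sigma)\in Z$ for $\sigma\in p\cO$. Moreover
\[ p^{rl}(D^lg)(Y_a(\sigma))
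  =\sum_{j\geq0}\binom{l+j}{j}p^{r(l+j)}D^{l+j}g(a)\,\sigma^j . \]
For $\sigma\in p\cO$, every term with $j\geq1$ has valuation at least
$e(l)+\max(\nu+1,-l)$, by \eqref{all}. Hence $Y_a(\sigma)$ also has type
$\tau$. The same formula with $g=g_0$ and $l=m-1$ gives
\[ \eta(Y_a(\sigma))\in\eta(a)+m\,h(a)\,\sigma+\sigma^2\cO[[\sigma]], \]
and \eqref{all} gives $v(\eta(a))\geq e(m-1)-e(m)\geq-\lambda$. By Hensel's
lemma, $\eta\circ Y_a$ maps $p^{\mu+1}\cO$ bijectively onto
$\eta(a)+p^{2\mu+1}\cO$. So the disc $Y_a(p^{\mu+1}\cO)$ contains exactly one
point at which $\eta$ takes a value in $\Gamma_\tau$.

By uniqueness of flows, $Y_{Y_a(\sigma_0)}(\sigma)=Y_a(\sigma_0+\sigma)$. These
discs therefore partition the points of $Z$ of type $\tau$. On each disc
$x_{i+2},\ldots,x_n$ are constant, and $x_{i+1}$ is a bijection onto a ball of
measure $p^{-(r+\mu+1)}$. Integrating first over $x_{i+1}$ gives the formula.
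\end{proof}

\begin{prop}\label{det}
Each $\mathfrak c_{\tau,\gamma}$ is $(\kappa+2,\,N+M+H)$-determined.
\end{prop}

\begin{proof}
The constant in the new Jacobian has valuation $v(c)+\mu-r\leq N+H$. Let $X$ be
integral with $X(0)$ in the new domain, and let all $g'(X)$, $g'\in L'$, be
integral to order $N+M+H$. By \eqref{low} and Lemma \ref{ext}(b), all
$p^{(r-1)l}(D^lg)(X^\sharp)$ with $g\in L$ are integral. The numbers $E_{g,l}$,
$e(m)+\nu$ and $\lambda$ are at most $H$. Hence $p^Hg'(X^\sharp)$ is integral
for every $g'\in L'$.

Now replace $s$ by $ps$ and $w$ by $p^Hw$. The terms of $g'(X^\sharp)$ that
involve $w$, or have degree at least $H$ in $s$, become integral. The remaining
terms were integral by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
Start from Example \ref{root} and form children down to level $n$. By
Proposition \ref{mass}, $\vol(S)$ is an explicit linear combination of the
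numbers $\#Z$ at the leaves of this tree.

Put $\Theta=n^nk$. By Proposition \ref{det} we always have $\kappa\leq2n+1$,
and $N$ grows by a factor $O(n^2)$ at each level. So
$H\leq(2n)^{O(n)}k\leq\Theta^{O(1)}$ throughout. The lists grow by a factor
$O(H)$ at each level, and thus have length $\Theta^{O(n)}$. Since
$\#\Gamma_\tau\leq p^{\lambda+1}H^2$, a chart has $(p\Theta)^{O(n)}$ children.
The tree therefore has $(p\Theta)^{O(n^2)}$ nodes.

Write the members of $L$ as integer polynomials over a common denominator
$\Delta\in\Z[x]$. Let $\beta$ bound the degrees and the coefficient lengths of
these polynomials, as well as $v(\Delta(a))$ for $a\in\Omega$. Then
$P=\Delta^{2n}J(U)$ is an integer polynomial with $v(P(a))\leq N+2n\beta$ on
$\Omega$. By Cramer's rule, $P\xi$ is a derivation of $\Z[x]$ whose
coefficients have degree $O(n\beta)$. By induction on $l$, the function
$l!\,(\Delta P)^{2l+1}D^lg$ is an integer polynomial, of degree and coefficient
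length $(2n(l+1))^{O(1)}\beta$. So the children can use the denominator
$p^HH!\,(\Delta P)^{2H}$ and the bound $\Theta^{O(1)}(\beta+\log p)$. This
bound on the valuation of the new denominator holds on all of $\Omega$. We
conclude that $\beta\leq\Theta^{O(n)}\log p$ throughout the tree.

At a leaf, the points of $Z$ are roots of $(\Delta u_1,\ldots,\Delta u_n)$ at
which the Jacobian $\Delta^nJ(U)$ has valuation at most $n\beta+N$. List all
such roots modulo $p^{n\beta+N+1}$ by Lemma \ref{solve}. This precision
suffices to test membership in the successive domains from the root of the tree
to the leaf. Each leaf costs $p^{O(n^2)}\Theta^{O(n^3)}$ operations, and the
theorem follows.
\end{proof}

\section{The Case of $\F_q[t]/(t^k)$ and the Need for the Cartier Operator}
\label{sec:car}
Now let $\cO=\F_q[[t]]$. The preceding construction fails when $p$ divides $m$,
since then $\xi\eta=0$. To deal with such terms we extract $p$th roots.

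\subsection{Derivatives and $p$th roots}
Fix $a\in\cO^n$, and let $\cA\subset K(x)$ be the ring of functions regular at
$a$. Write $v_a(g)=v(g(a))$, and $v_a(I)=\inf_{g\in I}v_a(g)$ for
$I\subset\cA$. A \emph{coordinate system} is a tuple $u\in\cA^n$ with
$J(u)(a)\neq0$. It has Hasse derivatives $D_u^\alpha:\cA\to\cA$. They are the
coefficients of the $K$-algebra homomorphism
$g\mapsto\sum_\alpha(D^\alpha_ug)\theta^\alpha$ that sends $u$ to $u+\theta$.

Since $dt\wedge du_1\wedge\cdots\wedge du_n
=J(u)\,dt\wedge dx_1\wedge\cdots\wedge dx_n$, the tuple $(t,u)$ is a $p$-basis
of $K(x)$. That is, every $g$ has a unique expansion
\[ g=\sum_{0\leq j,\gamma_1,\ldots,\gamma_n<p}t^ju^\gamma\,g_{j,\gamma}^p . \]
Put $\omega=(p-1,\ldots,p-1)$, $C_ug=g_{p-1,\omega}$ and $C=C_x$. Then
$C_u(h^pg)=h\,C_ug$, and
$g_{j,\gamma}=C_u(t^{p-1-j}u^{\omega-\gamma}g)$. We use three further facts:
\begin{align}
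 C(J(u)g)&=J(u)\,C_ug,\label{c1}\\
 D_u^\alpha C_ug&=C_uD_u^{p\alpha}g,\label{c2}\\
 v_a(D_u^\omega g)&\leq p\,v_a(C_ug)+p-1.\label{c3}
\end{align}
Identity \eqref{c1} is the classical fact that the Cartier operator on
differential forms of top degree does not depend on the $p$-basis
(\cite{cartier}; see also \cite[Ch.~9]{gs}). Since $C$ preserves $K[x]$ and
$C(g/h)=C(gh^{p-1})/h$, it follows that $C_u$ preserves $\cA$. Identity
\eqref{c2} holds because
$D_u^{p\alpha}(t^ju^\gamma h^p)=t^ju^\gamma(D_u^\alpha h)^p$ when all
$\gamma_i<p$. For \eqref{c3}, note that
$D_u^\omega g=\sum_jt^jg_{j,\omega}^p$, and that at $a$ the nonzero summands
have distinct valuations modulo $p$.

\subsection{Models and rounds}
\begin{dfn}
A \emph{model} is a ring $R$ with $\cO[x]\subset R\subset\cA$ and $v_a(R)\geq0$,
in which every $g$ with $v_a(g)=0$ is a unit. It is \emph{$\rho$-stable}, for an
integer $\rho\geq0$, if there is a coordinate system $w\in R^n$ with
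$t^{\rho|\alpha|}D_w^\alpha R\subset R$ for all $\alpha$.
\end{dfn}

Thus the functions of a $\rho$-stable model stay integral when $w$ moves by a
multiple of $t^{\rho+1}$. Our goal is to make $\rho$ small. For a model $R$,
define the $R$-modules
\[ \cJ=\sum_{u\in R^n}R\,J(u),\qquad \cM=\sum_{e\geq0}C^e(\cJ). \]
Put $V(R)=v_a(\cJ)$, and call $s(R)=v_a(\cJ)-v_a(\cM)\geq0$ the \emph{defect}
of $R$.

To \emph{blow up} an $R$-module $I\subset\cA$ with $v_a(I)$ finite, choose
$\eta_I\in I$ with $v_a(\eta_I)=v_a(I)$, and pass to the smallest model
containing $R$ and $I/\eta_I$. The choice of $\eta_I$ does not matter. Put
\[ G=4np+1,\qquad \ell=n(p-1),\qquad T=G\ell^3 . \]
For a positive integer $\sigma$, a \emph{round at scale $\sigma$} replaces $R$
by the model $R^+$ obtained by simultaneously blowing up
\begin{equation}\label{round}
 \cJ\qquad\text{and}\qquad \cJ+t^{i\sigma}\cM\quad(0\leq i\leq G).
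\end{equation}
Blowing up $\cJ$ is the Nash blowup. Call $u\in R^n$ \emph{dominant} if
$v_a(J(u))=V(R)$. For dominant $u$, the definition of a round gives
\begin{equation}\label{in}
 \cJ/J(u)\subset R^+,\qquad\text{and}\qquad
 t^{i\sigma}\cM/J(u)\subset R^+\ \text{ if }\ s(R)\leq i\sigma\leq G\sigma .
\end{equation}

The first lemma shows that rounds are defined on stable models and preserve
their stability.

\begin{lemma}\label{persist}
Let $R$ be $\rho$-stable with respect to $w$. Then
\[ v_a(J(w))-n\rho-1\leq v_a(\cM)\leq V(R)\leq v_a(J(w)), \]
and $R^+$ is $\rho$-stable with respect to $w$.
\end{lemma}

\begin{proof}
Let $\phi(g)=\sum_\alpha t^{\rho|\alpha|}(D_w^\alpha g)\theta^\alpha$, and call
a module $I$ \emph{invariant} if $\phi(I)\subset I[[\theta]]$. The module
$I_0=\cJ/J(w)$ is generated by the determinants
$\det(\partial u_i/\partial w_j)$ with $u\in R^n$. The homomorphism $\phi$
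commutes with each $\partial/\partial w_j$, so multilinearity shows that $I_0$
is invariant. By \eqref{c2},
\[ t^{\rho|\alpha|}D^\alpha_wC_wg=C_w(t^{\rho|p\alpha|}D_w^{p\alpha}g). \]
So every $I_e=C_w^e(I_0)$ is invariant. By \eqref{c1}, their sum is $\cM/J(w)$.

Clearly $v_a(I_0)\geq-n\rho$. If $v_a(I_e)\geq-n\rho-1$ and $g\in I_e$, then
\eqref{c3} and invariance give
\[ p\,v_a(C_wg)+p-1\geq v_a(D_w^\omega g)\geq-n\rho-1-n(p-1)\rho . \]
This says $v_a(C_wg)\geq-n\rho-1$. The first inequality of the lemma follows by
induction, and the others hold because $J(w)\in\cJ\subset\cM$.

Let $I$ be one of the modules \eqref{round}, divided by $J(w)$. It is
invariant. For $\eta\in I$ we have
\[ \phi(\eta/\eta_I)=\frac{\phi(\eta)/\eta_I}{\phi(\eta_I)/\eta_I}. \]
The numerator and denominator lie in $R^+[[\theta]]$, and the denominator has
constant term $1$. So $\phi(\eta/\eta_I)\in R^+[[\theta]]$. The elements
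$g\in R^+$ with $\phi(g)\in R^+[[\theta]]$ form a model. It contains $R$ and
all the $\eta/\eta_I$, so it is $R^+$.
\end{proof}

The next two lemmas show that we make progress whether the defect is small or
large.

\begin{lemma}\label{small}
If $s(R)\leq2\sigma$, then $R^+$ is $2p\sigma$-stable.
\end{lemma}

\begin{proof}
Let $u$ be dominant and put $\cE=\cM/J(u)$. This $R$-module contains $R$, and it
is stable under $C_u$ by \eqref{c1}. Iterating the $p$-basis expansion, we can
write any $g\in\cE$, for any power $Q$ of $p$, as
\[ g=\sum_{0\leq j,\gamma_1,\ldots,\gamma_n<Q}t^ju^\gamma c_{j,\gamma}^Q
   \qquad\text{with } c_{j,\gamma}\in\cE. \]
Given $\alpha\neq0$, take the least $Q$ that exceeds every $\alpha_i$. Then
$Q\leq p|\alpha|$, and $D_u^\alpha$ is linear over $Q$th powers. By \eqref{in}
we have $t^{2\sigma}\cE\subset R^+$. Hence $t^{2\sigma Q}D^\alpha_ug\in R^+$.

Let $\phi(g)=\sum_\alpha t^{2p\sigma|\alpha|}(D_u^\alpha g)\theta^\alpha$. We
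have shown that, for $g\in\cE$, all nonconstant coefficients of $\phi(g)$ lie
in $R^+$. In particular $\phi(R)\subset R^+[[\theta]]$. Each module $I$ in
\eqref{round} lies between $\cJ$ and $\cM$. So every new generator of $R^+$ has
the form $g/g_I$, with $g,g_I\in\cE$ and $1/g_I=J(u)/\eta_I\in R^+$. Therefore
$\phi(g)/g_I$ and $\phi(g_I)/g_I$ lie in $R^+[[\theta]]$, and the latter has
constant term $1$. We conclude as in Lemma \ref{persist}.
\end{proof}

\begin{lemma}\label{large}
Let $R_0$ be a stable model, and let $R_{l+1}=R_l^+$ at scale $\sigma$. If
$2\sigma<s(R_0)\leq G\sigma$, then $V(R_0)-V(R_\ell)>\sigma/\ell^2$.
\end{lemma}

\begin{proof}
Let $s=s(R_0)$, let $u$ be dominant for $R_0$, and write
$\partial_i=\partial/\partial u_i$. For the modules of $R_0$ we have
$\cM=\cJ+C(\cM)$. Since $s>0$, there is $c\in\cM/J(u)$ with $v_a(C_uc)=-s$. Let
$s'$ be the least multiple of $\sigma$ with $s'\geq s$. Then $g=t^{s'}c$ lies
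in $R_1$ by \eqref{in}. As $\partial^\omega=\pm D_u^\omega$, inequality
\eqref{c3} gives
\begin{equation}\label{big}
 v_a(\partial^\omega g)\leq s'-ps+p-1\leq\sigma-1-(p-1)(s-1)<-\sigma .
\end{equation}

We now bound the same derivative from below. Let $u^{(l)}$ be dominant for
$R_l$, and put $\mu_l=J(u)/J(u^{(l)})$. Then $v_a(\mu_l)=V(R_0)-V(R_l)$, which
is nondecreasing in $l$. By \eqref{in} and Cramer's rule,
\[ \mu_l\in R_{l+1},\qquad \partial_iR_l\subset\mu_l^{-1}R_{l+1}. \]
Put $\Pi_l=\mu_1\cdots\mu_l$. We claim that
$\partial^\gamma g\in\Pi_l^{-l}R_{l+1}$ when $|\gamma|=l$. This holds for
$l=0$. For $y\in R_{l+1}$ we have
\[ \partial_i(y/\Pi_l^l)
 =\frac{\Pi_l\,\partial_iy-l\,y\,\partial_i\Pi_l}{\Pi_l^{l+1}}
 \in\mu_{l+1}^{-1}\Pi_l^{-(l+1)}R_{l+2}
 \subset\Pi_{l+1}^{-(l+1)}R_{l+2}, \]
which proves the claim. Since $|\omega|=\ell$, we get
$v_a(\partial^\omega g)\geq-\ell^2(V(R_0)-V(R_\ell))$. Now compare with
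\eqref{big}.
\end{proof}

\begin{thm}\label{halve}
After $T$ rounds at scale $\sigma$, a $4p\sigma$-stable model becomes
$2p\sigma$-stable.
\end{thm}

\begin{proof}
Let $R_0,R_1,\ldots$ be the successive models. By Lemma \ref{persist}, they are
all $4p\sigma$-stable with respect to the same $w$. So all the $V(R_l)$ lie in
one interval of length $4np\sigma+1\leq G\sigma$, and all defects are at most
$G\sigma$. If $s(R_{j\ell})>2\sigma$ held for all $0\leq j<G\ell^2$, then Lemma
\ref{large} would give $V(R_0)-V(R_T)>G\sigma$, which is impossible. So
$s(R_l)\leq2\sigma$ for some $l<T$. Then $R_{l+1}$ is $2p\sigma$-stable by Lemma
\ref{small}, and so is $R_T$ by Lemma \ref{persist}.
\end{proof}

\section{From Models to Lattices}\label{sec:lat}
We now carry out the rounds for all $a\in S$ at once. Let $\cO[x]_d$ denote the
polynomials of degree at most $d$. A \emph{lattice of level $d$} is an
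$\cO$-module $\Lambda$ with
\[ t^d\cO[x]_d\subset\Lambda\subset\cO[x]_d . \]
The product of two lattices is the span of the products of their elements, and
levels add under products.

Given $a\in S$, choose $\lambda_0\in\Lambda$ with
$v_a(\lambda_0)=v_a(\Lambda)$. Let $R(\Lambda)$ be the ring
$\cO[\Lambda/\lambda_0]$ with its elements of value $0$ inverted. Our first
lattice is
\[ \Lambda_0=t^k\cO[x]_k+\sum_{f\in F}\cO f . \]
For $a\in S$ we may take $\lambda_0=t^k$. Thus $R(\Lambda_0)$ is the model
generated by the $f/t^k$, and it is $k$-stable with respect to $x$. If
$R(\Lambda)$ is a model, then $R(\Lambda\Lambda')$ is its blowup along the
module generated by $\Lambda'$. So we need lattices that generate $\cJ$ and
$\cM$, up to a common factor, and that do not depend on $a$.

Let $\Lambda$ have level $d\geq1$ and an $\cO$-basis
$\lambda_1,\ldots,\lambda_r$. Note that $r=\binom{d+n}{n}\geq n+1$. The
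\emph{Wronskian} of $g_0,\ldots,g_n$ is the determinant with rows
$(g_i,\partial g_i/\partial x_1,\ldots,\partial g_i/\partial x_n)$. It equals
$g_0^{n+1}J(g_1/g_0,\ldots,g_n/g_0)$. Let $W$ be spanned by
$t^{(n+1)d}\cO[x]_{(n+1)d}$ and the Wronskians of elements of $\Lambda$. For
$b\geq n+1$, define lattices of level $bd$ by
\[ W_b=\Lambda^{b-n-1}W,\qquad M_b=\sum_{e\geq0}C^e(W_{bp^e}). \]
Finally put
\[ M=\{\eta\in\cO[x]_{(n+1)d}:\Lambda^{r-n-1}\eta\subset M_r\}. \]
Since $\Lambda M_b\subset M_{b+1}$, we have $M_{n+1}\subset M$. So $W$ and $M$
both have level $(n+1)d$.

It is essential that this level is only a bounded multiple of $d$. That it
suffices follows from a pigeonhole argument of the kind used for global
generation of test ideals (compare \cite{mustata}).

\begin{lemma}\label{pigeon}
Let $Q=p^e$. The equality
\begin{equation}\label{skoda}
 C^e(W_{(b+1)Q})=\Lambda\,C^e(W_{bQ})
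\end{equation}
holds for all $e$ when $b\geq r$. If $e$ is large enough, it holds for all
$b\geq n+1$.
\end{lemma}

\begin{proof}
It suffices to show that $W_{(b+1)Q}=\sum_i\lambda_i^QW_{bQ}$. If $b\geq r$,
then $(b+1)Q-n-1>r(Q-1)$. So every monomial of that degree in the $\lambda_i$
is divisible by some $\lambda_i^Q$.

For the second claim, regard $\bigoplus_bW_b/tW_b$ as a finitely generated
graded module over $\F_q[X_1,\ldots,X_r]$, where $X_i$ acts as $\lambda_i$. Its
Hilbert function is $\binom{bd+n}{n}$, so it has dimension $n+1$. Extend scalars
to $\overline{\F}_q$. By Noether normalization, the module is then finite over
the algebra generated by $n+1$ linear forms $Y_0,\ldots,Y_n$. Let $Q$ be at
least the degrees of its generators over this algebra. An element of degree
$(b+1)Q$ is a combination of these generators times monomials in the $Y_j$ of
degree at least $bQ\geq(n+1)Q$. Each such monomial is divisible by some
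$Y_j^Q$, which is a linear combination of the $X_i^Q$. This proves the desired
equality modulo $t$ over $\overline{\F}_q$, and hence over $\F_q$. Nakayama's
lemma finishes the proof.
\end{proof}

\begin{prop}\label{gen}
If $R=R(\Lambda)$ is a model, then $\cJ=R\,W/\lambda_0^{n+1}$ and
$\cM=R\,M/\lambda_0^{n+1}$.
\end{prop}

\begin{proof}
By the chain rule, $\cJ$ is generated by the Jacobians of tuples from
$\Lambda/\lambda_0$, and these lie in $W/\lambda_0^{n+1}$. Conversely, a
Wronskian divided by $\lambda_0^{n+1}$ is a Wronskian of elements of $R$.
Expansion along the first column puts it in $\cJ$. The remaining part of
$W/\lambda_0^{n+1}$ lies in $R=R\,J(x)\subset\cJ$.

For $\eta\in W_{bQ}$ with $Q=p^e$, we have
$C^e(\eta)/\lambda_0^b=C^e(\eta/\lambda_0^{bQ})\in\cM$. Therefore
$M/\lambda_0^{n+1}\subset M_r/\lambda_0^r\subset\cM$.

For the reverse inclusion, note that
$gJ(u)=C(g^pt^{p-1}u^\omega J(u))$, by \eqref{c1}. (That identity holds in
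$K(x)$ whenever $J(u)\neq0$.) So $\cJ\subset C(\cJ)$, the modules $C^e(\cJ)$
increase with $e$, and we may take $e$ large. After clearing denominators, any
element of $\cJ$ has the form $y^{-Q}\eta/\lambda_0^{bQ}$, where $y$ is a unit
of $R$, $b\geq n+1$ and $\eta\in W_{bQ}$. Its image under $C^e$ is
$y^{-1}C^e(\eta)/\lambda_0^b$. By \eqref{skoda},
$C^e(\eta)\in\Lambda^{b-n-1}M_{n+1}$. So the image lies in
$R\,M/\lambda_0^{n+1}$.
\end{proof}

Consequently the lattice
\[ \Lambda^+=\Lambda\cdot W\cdot\prod_{i=0}^G(W+t^{i\sigma}M) \]
satisfies $R(\Lambda^+)=R(\Lambda)^+$ at every $a\in S$ where $R(\Lambda)$ is a
model. Its level is $O(n^2p)\cdot d$. We show in Section \ref{sec:ca} that it
can be computed in time $(pd)^{O(n^2)}(\log q)^{O(1)}$.

\begin{proof}[Proof of Theorem \ref{mainp}]
Start from $\Lambda_0$. Let $\sigma$ run through the powers of $2$ that are at
most $k$, in decreasing order, and perform $T$ rounds at each scale. The
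resulting lattice $\Lambda$ has level
\[ d\leq k\cdot O(n^2p)^{T(1+\log_2k)}=k^{O(n^4p^4\log(np))}. \]
By Theorem \ref{halve}, $R(\Lambda)$ is $2p$-stable at every $a\in S$.

Choose a basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda$ whose coefficients are
polynomials in $t$ of degree at most $d$. Give each $a\in S$ a \emph{label}
$\iota=(i_0,\ldots,i_n)$ as follows. Let $i_0$ be the first index minimizing
$v_a(\lambda_i)$. Then let $(i_1,\ldots,i_n)$ be the first tuple minimizing
$v_a(J(u))$, where
$u=(\lambda_{i_1}/\lambda_{i_0},\ldots,\lambda_{i_n}/\lambda_{i_0})$. This $u$
is dominant. We have $v_a(\lambda_{i_0})\leq d$ and $v_a(J(u))\leq0$, so the
corresponding Wronskian has value at most $(n+1)d$. Hence the label and
$v_a(J(u))$ are determined by $a$ modulo $t^{(n+1)d+1}$. Let $S_\iota$ be the
open set of points with label $\iota$. The change of variables formula gives
\begin{equation}\label{cov}
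 \vol(S_\iota)=\int_{\cO^n}\Psi_\iota(c)\,dc,\qquad\text{where }
 \Psi_\iota(c)=\sum_{a\in S_\iota,\ u(a)=c}q^{v_a(J(u))}.
\end{equation}
We claim that $\Psi_\iota(c)$ depends only on $c$ modulo $t^{4np+2}$.

Fix $a\in S_\iota$, and let $R=R(\Lambda)$ be $2p$-stable with respect to $w$.
Let $X(z)$ be the formal solution of $w(X)=w(a)+t^{2p}z$ with $X(0)=a$. By
stability, $g(X)\in\cO[[z]]$ for all $g\in R$. Since
$t^d/\lambda_{i_0}\in R$, the ring $R[1/t]$ is a localization of $K[x]$.
Substitution of $X$ maps it into $\cO[[z]][1/t]$, compatibly with evaluation at
$z\in t\cO^n$. In particular $X(t\cO^n)\subset S$. Also $J(w)\in R[1/t]$, and
$J(w)(X)\cdot\det X'=t^{2np}$. Since $t$ is prime in $\cO[[z]]$, it follows that
$\det X'$ is a power of $t$ times a unit. So its valuation is constant on
$t\cO^n$.

The series $\det(u\circ X)'=J(u)(X)\det X'$ is integral. Its value at $0$ has
valuation $\delta\leq2np$, because $u$ is dominant. The analogous series for
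the competing tuples are integral too, as are the
$(\lambda_i/\lambda_{i_0})(X)$. For $z\in t^{\delta+1}\cO^n$, the values of all
these series are constant modulo $t^{\delta+1}$. So $X(z)$ has the same label
as $a$, and $J(u)$ has the same valuation at both points.

Lemma \ref{hensel}, applied to $u\circ X$, now gives $\psi_a\in\cO[[y]]^n$ with
\[ \psi_a(0)=a,\qquad u(\psi_a(y))=u(a)+t^{4np+1}y . \]
For $y\in t\cO^n$, the point $\psi_a(y)$ lies in $S_\iota$ and has the same
weight in \eqref{cov} as $a$. Suppose that $u(a)=u(a')$ and that
$\psi_a(y_0)=\psi_{a'}(y_0)$ for some $y_0\in t\cO^n$. As $u$ is locally
injective, the two series agree near $y_0$. So they are equal, and $a=a'$. Thus
$\Psi_\iota(c)\leq\Psi_\iota(c')$ whenever $c\equiv c'\pmod{t^{4np+2}}$. The
claim follows by symmetry.

It remains to compute $\Psi_\iota(c)$ for at most $r^{n+1}$ labels and
$q^{n(4np+2)}$ values of $c$. The points in the sum are roots of the system
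$\lambda_{i_j}-c_j\lambda_{i_0}=0$, $1\leq j\leq n$. Its Jacobian at these
points is $\lambda_{i_0}^nJ(u)$, of valuation at most $nd$. List the roots with
this property modulo $t^{(n+1)d+1}$ by Lemma \ref{solve}, and keep those in
$S_\iota$. The total time is $q^{O(n^2p)}d^{O(n^2)}$.
\end{proof}

\section{Computer Algebra Discussion}\label{sec:ca}
Two routine computations remain. The first uses Canny's generalized
characteristic polynomial \cite{canny}.

\begin{proof}[Proof of Lemma \ref{solve}]
The polynomials $P_j+\varepsilon x_j^{d+1}$ have coprime leading monomials for a
degree order. So their quotient algebra over $K(\varepsilon)$ has the basis
$\{x^\alpha:\text{all }\alpha_j\leq d\}$. We find the matrix of multiplication
by $x_i$ in at most $nd+1$ passes, each replacing $x_j^{d+1}$ by
$-P_j/\varepsilon$ and so lowering the degree. Multiply the characteristic
polynomial of this matrix by the least power of $\varepsilon$ that clears its
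denominators, and set $\varepsilon=0$. This gives a nonzero polynomial $\chi_i$
of degree at most $(d+1)^n$, in time $((d+1)^n\beta\log q)^{O(1)}$. A
nondegenerate root $a$ of $P$ deforms to a root of the perturbed system over
$K[[\varepsilon]]$. Hence $\chi_i(a_i)=0$.

Call a class $c+\pi^j\cO$ \emph{live} if $\chi_i(c+\pi^jY)$, divided by its
content, is nonconstant modulo $\pi$. This holds exactly when $\chi_i$ has a
root $y\in\overline K$ with $v(y-c)\geq j$. So there are at most $(d+1)^n$ live
classes for each $j$, and we find them by refining those for $j-1$. Taking
$j=H+\delta$ and combining the coordinates gives at most $(d+1)^{n^2}$
candidates $b$. Keep those with $P(b)\equiv0\pmod{\pi^{H+\delta}}$ and
$v(J(P)(b))\leq\delta$. Every desired root has such an approximation.
Conversely, by Hensel's lemma each such $b$ is congruent modulo $\pi^H$ to
exactly one root, and the Jacobian has the same valuation there. Finally remove
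repetitions modulo $\pi^H$.
\end{proof}

The second computation is that of $\Lambda^+$. A lattice of level $d$ is
specified by a subspace of $\cO[x]_d/t^d\cO[x]_d$, an $\F_q$-space of dimension
$d\binom{d+n}{n}$. Sums, products and Hermite bases of lattices are therefore
computed by linear algebra. So is $M$, once $M_r$ is known. The lattice $W$
requires at most $r^{n+1}$ Wronskians.

Only the infinite sum defining $M_r$ needs comment. By the case $b\geq r$ of
Lemma \ref{pigeon},
\[ C^{e+1}(W_{rp^{e+1}})=C\bigl(\Lambda^{(p-1)r}\,C^e(W_{rp^e})\bigr). \]
So the partial sums of $M_r$ are obtained by iterating
\[ E\longmapsto W_r+C(\Lambda^{(p-1)r}E), \]
starting from $E=W_r$. The map $C$ is $\F_p$-linear and sends
$t^{prd}\cO[x]_{prd}$ into $t^{rd}\cO[x]_{rd}$, so each iteration is again
finite linear algebra. The partial sums increase, and they are constant after
the first repetition. Hence at most $rd\binom{rd+n}{n}$ iterations are needed.
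All levels that occur in the iteration are at most $prd$, and $r\leq(d+1)^n$.
This gives the bound $(pd)^{O(n^2)}(\log q)^{O(1)}$ used in Section
\ref{sec:lat}.

\end{document}
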